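\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathrm{E}}
\begin{document}
\title{Transfer of ultracold molecules to the ground state beyond the limit of coherent pulse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that weakly bound molecules can be brought to a single level of the rovibronic ground state with an error that is quadratically smaller than that of any coherent pulse sequence. We treat two- and four-photon transfer with excited-state decay rate $\Gamma$, laser linewidth $\gamma$ and maximum Rabi frequency $A$. For small $x=\sqrt{\Gamma\gamma}/A$, every coherent sequence has an error of at least about $4x/3$ per two-photon step. With far-detuned pulses, however, the molecules that fail because of phase noise can be dissociated, detected as atoms and used again. The error falls to order $x^2$ if this recycling is lossless, and we prove that order to be optimal. With lossy recycling, one retry still beats all coherent sequences at small $x$ if at least 64\% of the recycled pairs survive. For parameters at which no coherent sequence can reach the measured record of 98.7\%, the model efficiency exceeds 99.9\% with lossless recycling and 99.2\% with 90\% survival.
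\end{abstract}

\section{Introduction}
Molecules assembled from ultracold atoms have become a versatile platform for quantum science. The first dense samples of deeply bound molecules \cite{Danzl08,Ni08} have been followed by molecular Bose--Einstein condensates \cite{Bigagli} and by arrays of individually controlled molecules (for an overview, see Ref.~\cite{Gregory}). These experiments rely on optical transfer from a Feshbach level to the ground state, usually by stimulated Raman adiabatic passage (STIRAP) \cite{Bergmann}. In a lattice, each failed transfer leaves a hole. N\"agerl \emph{et al} \cite{Naegerl,Danzl10} reached 55--60\% efficiency for four-photon transfer of Cs$_2$ and identified laser power and phase noise as the limitations. The highest efficiency that we know of is 98.7(1)\%, for two-photon transfer of RbCs with feedforward noise cancellation \cite{Maddox,Gregory}. Theory has mostly sought better pulses, through chainwise passage, optimal control and shortcuts to adiabaticity \cite{Kuznetsova,Yuan,Stefanatos,Zhang,Dimitrov}. For three levels with decay and dephasing, Luo \emph{et al} \cite{Luo}, extending Ref.~\cite{Wang}, found the best quasi-adiabatic pulses to leading order. Their error scales as the square root of the dephasing rate.

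Here we prove that this square-root law binds every coherent pulse sequence, adiabatic or not. We then give a procedure whose error is linear in the dephasing rate, and show that this is the best possible. The ingredients are not ours. Detuned Raman transfer was demonstrated for NaCs \cite{Cairncross}. Ruttley \emph{et al} \cite{Ruttley} and Picard \emph{et al} \cite{Picard}, the closest experiments, image leftover atoms to find sites where association failed, while loss in the optical transfer goes undetected. Making errors detectable is the idea of erasure conversion \cite{Wu,Shaw}. In cavity QED, dissipation and heralding are known to improve on square-root error laws \cite{Kastoryano,Borregaard}. Bounds on control under decoherence and on purity decay go back to work such as Refs.~\cite{Khaneja,Uzdin}. Our contribution is the transfer procedure, its efficiency guarantee and the two general limits. All results are derived within a stated model. We report no experiment or simulation, and we do not claim a new measured record.

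\section{Proposed experimental procedure}
Each site starts with one molecule in the Feshbach level $\ket1$. As in Ref.~\cite{Naegerl}, laser L$_k$ couples $\ket k$ to $\ket{k+1}$, for $k=1,\dots,4$. Level $\ket3$ is an intermediate ground level and $\ket5$ is the target hyperfine level. The excited levels $\ket2$ and $\ket4$ decay out of the system at rates $\Gamma_2$ and $\Gamma_4$, and $\Gamma_1=\Gamma_3=\Gamma_5=0$. The lasers have independent phase diffusion with full linewidths $\gamma_k$. With $\hbar=1$, the standard master equation is
\begin{align}
\dot\rho&=-i[H,\rho]-\frac12\sum_j\Gamma_j\{\ket j\bra j,\rho\}+\sum_k\frac{\gamma_k}{4}(Z_k\rho Z_k-\rho),\label{me}\\
H&=\sum_j\delta_j(t)\ket j\bra j+\frac12\sum_k\big(\Omega_k(t)\ket k\bra{k+1}+\text{h.c.}\big),\qquad|\Omega_k(t)|\le A_k .\nonumber
\end{align}
Here $Z_k$ equals $+1$ on the levels $j\le k$ and $-1$ on the others. The $\gamma_k$ describe the noise that remains after all laser stabilization. The efficiency $\eta$ is the final population of the target. A \emph{coherent sequence} is any choice of duration, detunings $\delta_j(t)$ and complex Rabi frequencies $\Omega_k(t)$ that does not depend on the noise realization. This includes sequential STIRAP, four-photon STIRAP and all their pulse-shaped variants.

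The chain consists of two \emph{steps}, $m=1,2$, with excited level $e=2m$. For the step under discussion we write
\begin{equation}
\Gamma=\Gamma_e,\qquad\gamma=\gamma_{e-1}+\gamma_e,\qquad A=\min(A_{e-1},A_e),\qquad x_m=\sqrt{\Gamma\gamma}/A,
\end{equation}
and we assume $0<\gamma<\Gamma$. Two-photon transfer is the case of one step, with target $\ket3$. The limit $\gamma\to0$ means that all linewidths are scaled down together at fixed $\Gamma_j$ and $A_k$. We put $x=\max_mx_m$.

We add one operation, the \emph{check}. With the lasers off, the excited levels empty and the coherences die out. A molecule in $\ket1$ is then dissociated, and the atoms are registered as a \emph{flag}. The other ground levels are unaffected. A flagged pair can be cooled and associated again, which returns it to $\ket1$ with probability $s$. Missed flags count as losses within $1-s$. One \emph{round} of the procedure is as follows.
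\begin{enumerate}
\item Apply a far-detuned Raman pulse to step 1 and then one to step 2. Perform a check.
\item Repeat $r$ times: apply the pulse to step 1 and perform a check. This flags molecules that were stranded in $\ket3$.
\end{enumerate}
Each pulse is followed by a dark interval in which the excited level empties. Flagged sites are recycled, for at most $K$ rounds in all. Unflagged sites receive no further pulses, which requires site-selective addressing. For two-photon transfer a round is one pulse and one check.

In resonant STIRAP, a molecule that phase noise removes from the dark state is excited and lost without a trace \cite{Danzl10}. Far from resonance it stays in a ground level, where a check can find it. The pulse may therefore last as long as the laser coherence time, which reduces spontaneous emission.

\section{Results}
We begin with a single two-photon pulse. Call its initial and final ground levels $g$ and $f$, in either order. Let $p$, $q$ and $\ell=1-p-q$ be the probabilities of arriving in $f$, staying in $g$ and being lost.

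\begin{lemma}\label{pulse}
For $u>0$ put $T=u/\gamma$, $\omega=\gamma\sqrt{\pi^2/u^2+1/16}$ and $\kappa=\Gamma\omega/A^2$, and assume $\kappa\le0.45$. There is a one-photon detuning $\Delta$, close to $A^2/2\omega$ when $\kappa$ and $\omega/A$ are small, for which a square pulse of length $T$, on two-photon resonance and with both Rabi frequencies equal to $A$, gives
\begin{align}
\ell&\le L_m:=x_m^2\Big(\frac{\pi^2}{u}+\frac{u}{16}\Big)(1+2\kappa^2)\Big[1+\frac{\gamma}{\Gamma u}\Big(8+6u+\frac{u^2}{2}\Big)\Big],\label{L}\\
p&\ge P_m:=\tfrac12(1+e^{-u/4})-L_m .\label{P}
\end{align}
\end{lemma}

\noindent\emph{Proof.} Equation (\ref{me}) is the average over evolutions in which each unitary $Z_k$ is applied at Poisson times with rate $\gamma_k/4$. For populations, applying $Z_k$ is equivalent to reversing the sign of $\Omega_k$. We may thus use amplitudes with randomly flipping signs $\sigma_g,\sigma_f=\pm1$. The total number $n$ of flips is Poisson distributed with mean $u/4$.

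For later use we allow unequal Rabi frequencies $\Omega_g,\Omega_f>0$. Put $\Omega^2=\Omega_g^2+\Omega_f^2$, $v=(\sigma_g\Omega_g,\sigma_f\Omega_f)/\Omega$ and $\tilde\Delta=\Delta-i\Gamma/2$. The ground amplitudes $\psi=(\psi_g,\psi_f)$ and the excited amplitude $h$ obey
\[
i\dot\psi=\tfrac12\Omega hv,\qquad i\dot h=\tilde\Delta h+\tfrac12\Omega\,v\cdot\psi .
\]
Let $\nu$ solve $\tilde\Delta=\nu-\Omega^2/4\nu$, and put $z=2\nu/\Omega$. The imaginary part of this equation gives
\begin{equation}
\Gamma_s:=-2\,\mathrm{Im}\,\nu=\Gamma|z|^2/(1+|z|^2)\in(0,\Gamma).\label{gs}
\end{equation}
Define $\xi=h-z\,v\cdot\psi$ and $y=\psi+zhv$. Substitution shows that between flips
\begin{equation}
i\dot\xi=(\tilde\Delta-\nu)\xi,\qquad i\dot y=\nu\,v\,(v\cdot y).\label{eff}
\end{equation}
By (\ref{gs}), both evolutions are contractions. Initially $|\xi|\le|z|$. A flip changes $\xi$ by at most $2|z|$ and $y$ by at most $2|z||h|$. Hence $|h|\le2j|z|$ at the $j$th flip, and $|h|\le2(n+1)|z|$ at the end. Let $y^0$ be the continuous solution of the second equation in (\ref{eff}) with $y^0(0)=(1,0)$. Adding the jumps of $y$ and the final difference $zhv$, we find
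\begin{equation}
\|\psi(T)-y^0(T)\|\le\sum_{j=1}^n4j|z|^2+2(n+1)|z|^2=2|z|^2(n+1)^2.\label{dev}
\end{equation}
Since $\|y^0\|\le1$, the averages of $|\psi_f|^2$ and $\|\psi\|^2$ lie below those of $|y^0_f|^2$ and $\|y^0\|^2$ by at most $4|z|^2N$, where $N=\E(n+1)^2=1+3u/4+u^2/16$.

Now take $\Omega_g=\Omega_f=A$. We choose $\Delta$ so that $\mathrm{Re}\,\nu=-\omega$. For this we need a root $\zeta$ of
\[
2A^2\zeta-4\omega^2-\Gamma^2\zeta^2/(1+\zeta)^2=0 .
\]
The left side is negative at $\zeta=0$. At $\zeta_1=2\omega^2(1+2\kappa^2)/A^2$ it is at least $4\omega^2\kappa^2[2-(1+2\kappa^2)^2]\ge0$. So there is a root $\zeta\le\zeta_1$. The choices $\Delta=\omega(1/\zeta-1)$ and $\nu=-\omega-i\Gamma\zeta/[2(1+\zeta)]$ then satisfy the equation for $\nu$, with $|z|^2=\zeta$.

With $\sigma=\sigma_g\sigma_f$ and the Pauli matrix $X$, the generator of $y^0$ is $\nu(1+\sigma X)/2$. It commutes with itself at different times, so
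\[
y^0(T)=e^{-i\nu T/2}\Big(\cos\frac{\nu\Theta}{2},\,-i\sin\frac{\nu\Theta}{2}\Big),\qquad\Theta=\int_0^T\sigma\,dt .
\]
It follows that $\|y^0\|^2\ge e^{-\Gamma_sT/2}$ and $|y^0_f|^2\ge e^{-\Gamma_sT/2}\sin^2(\omega\Theta/2)$. The remaining average is the classic telegraph-noise problem \cite{Anderson}. As functions of the pulse length, $G=\E\cos\omega\Theta$ and $J=\E\,\sigma\sin\omega\Theta$ obey $\dot G=-\omega J$ and $\dot J=\omega G-\gamma J/2$, with $G(0)=1$ and $J(0)=0$. Since $T\sqrt{\omega^2-\gamma^2/16}=\pi$, we get $G(T)=-e^{-u/4}$. Finally, $1-e^{-\Gamma_sT/2}\le\Gamma\zeta_1T/2$, and $\zeta_1(\Gamma T/2+4N)=L_m$. This proves (\ref{L}) and (\ref{P}).\hfill$\Box$

\medskip
The loss $L_m$ is of order $x^2$ at fixed $u$, although the pulse may well fail. Our central result follows by repeating it. Each step has its own parameter $u_m$, and we assume $P_m>0$.

\begin{theorem}\label{main}
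Put $Q=P_1P_2$ and
\[
R=\frac{L_1}{Q}+\frac{L_2}{P_2}+\Big(\frac1{P_2}-1\Big)\Big[\frac{L_1}{P_1}+(1-P_1)^r\Big],
\]
with $L_2=0$ and $P_2=1$ for two-photon transfer. The procedure has efficiency
\begin{equation}
\eta\ge\frac{1-(1-Q)^K}{s(1+R)+(1-s)/Q}.\label{eta}
\end{equation}
After a single round with reliable flags, a site is unflagged with probability at least $Q$, and an unflagged site holds a target molecule with probability at least $1/(1+R)$.
\end{theorem}

\noindent\emph{Proof.} The noise in different pulses is independent. A round succeeds with probability $p_*=p_1p_2\ge Q$. Let $F$ be the probability of a flag and $U=1-p_*-F$ that of an undetected error. A molecule stranded in $\ket3$ goes unflagged only if a return pulse loses it or all $r$ return pulses leave it in place. By Lemma~\ref{pulse}, this has probability at most $L_1/P_1+(1-P_1)^r$. Therefore
\[
U\le\ell_1+p_1\ell_2+p_1(1-p_2)\big[L_1/P_1+(1-P_1)^r\big],
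\]
and $U/p_*\le R$. This proves the last statement. Summing over rounds gives $\eta=p_*[1-(sF)^K]/(1-sF)$. Since $sF\le1-Q$ and $(1-sF)/p_*=s(1+U/p_*)+(1-s)/p_*$, we obtain (\ref{eta}).\hfill$\Box$

\medskip
For $x^2\ll u\ll1$ we have $L_m\simeq\pi^2x_m^2/u_m$ and $1-P_m\simeq u_m/8+L_m$. As $\gamma\to0$, Theorem~\ref{main} gives three regimes.
\begin{enumerate}
\item For $s=1$, fixed $u_m$, and $K$ and $r$ large multiples of $\ln(1/x)$, the error is $O(x^2)$. Without any recycling, the unflagged sites reach the same order after one round.
\item For $s=1$, fixed $K=r$ and $u_m=x^{2/(K+1)}$, the error is $O(x^{2K/(K+1)})$. A single retry already gives $x^{4/3}$.
\item For fixed $s<1$, $K=2$, $r=1$ and $u_m=\pi x_m\sqrt{8/(1-s)}$,
\begin{equation}
1-\eta\le\frac{\pi}{\sqrt2}\sqrt{1-s}\,\sum_mx_m+O(x^2).\label{lossy}
\end{equation}
\end{enumerate}

We next show that no coherent sequence can match this. The bound needs neither adiabaticity nor weak noise.

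\begin{theorem}\label{coh}
Let $S=\sum_m\sqrt{(\Gamma-\gamma)\gamma}/A$, summed over the steps. Every coherent sequence obeys
\begin{equation}
(1-\eta^2)(1+4S\eta)\ge\tfrac83S\eta^3,\qquad\text{and hence}\qquad1-\eta\ge\frac{4S}{3(1+8S)}.\label{ceil}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Put $w_i=(\rho^2)_{ii}=\sum_j|\rho_{ij}|^2$ and $\Pi=\sum_iw_i=\mathrm{Tr}\rho^2$. The Hamiltonian conserves $\Pi$. Dissipation damps $|\rho_{ij}|^2$, for $i\le j$, at the rate
\[
\lambda_{ij}=\lambda_{ji}=\Gamma_i+\Gamma_j+\sum_{i\le k<j}\gamma_k .
\]
Thus $\Pi$ decreases from 1 to a final value of at least $\eta^2$, and $1-\Pi\le M:=1-\eta^2$ throughout.

Cut the chain between levels $k$ and $k+1$, and define
\[
\alpha=\sum_{i,j\le k}|\rho_{ij}|^2,\qquad\beta=\sum_{i,j>k}|\rho_{ij}|^2,\qquad c_k=\sum_{i\le k<j}|\rho_{ij}|^2 .
\]
Then $-\dot\Pi=\sum_mD_m$, with $D_m=2\Gamma w_e+2\gamma_{e-1}c_{e-1}+2\gamma_ec_e$. In each step choose the cut $k\in\{e-1,e\}$ with $A_k=A$, and write $c=c_k$. Because $|c_{e-1}-c_e|\le w_e$,
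\begin{equation}
D_m\ge2(\Gamma-\gamma)w_e+2\gamma c\ge4\sqrt{(\Gamma-\gamma)\gamma}\,\sqrt{w_ec}.\label{D}
\end{equation}

Let $a=\alpha+c=\sum_{i\le k}w_i$ and $b=\beta+c=\sum_{i>k}w_i$, so that $a+b=\Pi$. Positivity of $\rho$ gives $\sqrt\alpha+\sqrt\beta\le\mathrm{Tr}\rho\le1$. The identity
\[
(1-\Pi)^2-4(ab-c)=\big[1-(\sqrt\alpha+\sqrt\beta)^2\big]\big[1-(\sqrt\alpha-\sqrt\beta)^2\big]
\]
then yields $\sqrt c\ge\sqrt{ab}-M/2$.

The quantity $b$ starts at zero and ends at or above $\eta^2$. Dissipation can only lower it. The Hamiltonian acts on the positive matrix $\rho^2$ as it does on $\rho$, so
\[
\dot b\le A\,|(\rho^2)_{k,k+1}|\le A\sqrt{w_kw_{k+1}} .
\]
The right side is at most $A\sqrt{aw_e}$ if $k=e-1$, and at most $A\sqrt{bw_e}$ if $k=e$. We also have $a\ge\eta^2-b$. Whenever $\dot b>0$ and $0<b<\eta^2$, it follows that $\sqrt{w_ec}\ge\dot b\,\phi(b)/A$, where in the two cases
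\[
\phi(b)=\sqrt b-\frac{M}{2\sqrt{\eta^2-b}}\qquad\text{or}\qquad\phi(b)=\sqrt{\eta^2-b}-\frac{M}{2\sqrt b}.
\]
As $\sqrt{w_ec}\ge0$, we may replace $\phi$ by its positive part. Since $b$ rises through all of $(0,\eta^2)$,
\begin{equation}
\int\sqrt{w_ec}\,dt\ge\frac1A\int_0^{\eta^2}\phi\,db=\frac{I(\eta)}{A},\qquad I(\eta)=\tfrac23\eta^3-(1-\eta^2)\eta .\label{I}
\end{equation}
Integrating (\ref{D}) and summing over steps gives $M\ge4SI(\eta)$, which is the first inequality in (\ref{ceil}). The second follows from $M\le2(1-\eta)$, $\eta\le1$ and $\eta^3\ge1-3(1-\eta)$.\hfill$\Box$

\medskip
To leading order the coherent error is thus at least $\frac43\sum_mx_m$. There is little slack in this bound. For one step, the quasi-adiabatic optimum of Ref.~\cite{Luo} reads, in our notation,
\[
\tfrac43\sqrt{\Gamma\gamma}\,\big[A_1^{-1}+A_2^{-1}-(A_1^2+A_2^2)^{-1/2}\big].
\]
This is at most 1.3 times our leading term, and the two agree when one transition is much weaker than the other. Comparison with (\ref{lossy}) shows that, for small $x$, one retry beats every coherent sequence if $1-s<32/(9\pi^2)$. This holds for $s\ge0.64$.

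Table~\ref{tab} evaluates the two bounds. We take $\Gamma=2\pi\times4$~MHz, the value reported for level $\ket2$ of Cs$_2$ \cite{Danzl08}, and assume it for $\ket4$ as well. We take $A=2\pi\times3$~MHz, within the range used in Ref.~\cite{Danzl10}. The first row treats the 10~kHz linewidth per laser quoted there as pure phase diffusion. In the last two rows the linewidth is chosen so that the coherent ceiling equals the present record. They are not a model of the RbCs apparatus.

\begin{table}[h]
\caption{\label{tab}{\bf Coherent ceiling and guaranteed efficiency:} The ceiling follows from the first inequality in (\ref{ceil}) and is rounded up. The guarantee follows from (\ref{eta}) and is rounded down.}
\begin{center}
\begin{tabular}{cccccccc}
\hline
Photons&$\gamma/2\pi$ (kHz)&Any coherent sequence&$s$&$u_m$&$r$&$K$&This procedure\\
\hline
4&20&$<88.9\%$&1&6, 3&6&12&$>90.2\%$\\
4&2&$<94.4\%$&1&2, 2&4&7&$>98.4\%$\\
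4&2&$<94.4\%$&0.9&0.8, 0.8&2&4&$>95.1\%$\\
2&0.25&$<98.7\%$&1&2&--&6&$>99.92\%$\\
2&0.25&$<98.7\%$&0.9&0.3&--&3&$>99.2\%$\\
\hline
\end{tabular}
\end{center}
\end{table}

Finally we ask how much better any use of checks could be. We allow arbitrary coherent sequences between checks, adapted to the earlier outcomes.

\begin{theorem}\label{opt}
Put $C=A_e^2/(\Gamma\gamma)$, where $A_e$ belongs to the downward transition of a step.
\begin{itemize}
\item[(a)] Every procedure with checks has $1-\eta\ge1/(2C+5)$ for each step, and $1-\eta\ge1/(C+3)$ for the last step.
\item[(b)] For two-photon transfer with $s=1$, the infimum of the error is $[1+o(1)]\,\Gamma\gamma/A_2^2$ as $\gamma\to0$, for any fixed $A_1>0$.
\item[(c)] For two-photon transfer with fixed $0<s<1$, the error is at least $[1-o(1)]\,\frac43\sqrt{s(1-s)}\,x$.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} (a) Consider one segment between checks. It starts from a mixture of ground levels, and by linearity we may take a single level. Suppose this level lies before $e$. Let $p$ be the final population beyond $e$, and $\ell(t)$ the loss accumulated in the segment. We condition on the sign flips of the lasers of the other step. These then become part of the controls, and their linewidths drop out of $\lambda_{ij}$.

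Cut the chain at $k=e$ and put
\[
V=1+\Pi-2\alpha=1-\alpha+\beta+2c .
\]
Initially $V=0$. The Hamiltonian changes $\alpha$ at a rate of at most
\[
2A_e\Big|\sum_{i\le e}\rho_{e+1,i}\,\rho_{ie}\Big|\le2A_e\sqrt{c\rho_{ee}},
\]
where we used $|\rho_{ie}|^2\le\rho_{ii}\rho_{ee}$. Dissipation lowers $\alpha$ at a rate of at most $2\dot\ell+2\gamma_{e-1}\rho_{ee}\le4\dot\ell$. It lowers $c$ at a rate of at least $\gamma c$, because $\lambda_{ij}\ge\gamma$ for $i\le e<j$. Hence
\[
\dot V\le4A_e\sqrt{c\rho_{ee}}-2\gamma c+4\dot\ell\le\frac{2A_e^2}{\gamma}\rho_{ee}+4\dot\ell\le2(C+2)\dot\ell .
\]
At the end $\alpha\le(1-p)^2$, so $V\ge2p-p^2+\beta\ge p$. For the last step $\beta=p^2$, and $V\ge2p$. Thus $p\le2(C+2)\ell$ in general and $p\le(C+2)\ell$ for the last step. These linear inequalities survive the average over the conditioned flips. A molecule that reaches the target must cross the cut in some segment, and the losses of all segments sum to at most $1-\eta$. So $\eta\le2(C+2)(1-\eta)$, or $\eta\le(C+2)(1-\eta)$ for the last step, as claimed.

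(b) The lower bound is (a). For the upper bound, use the square pulse in the proof of Lemma~\ref{pulse} with $\Omega_g=A_1$ and $\Omega_f=A_2$. Let $\Delta\to\infty$ at fixed $T$, taking the root $\nu=-\Omega^2/4\Delta+O(\Delta^{-2})$. All remainders below are bounded by polynomials in $n$ and can be averaged.

Now $\psi=(1,0)+O(\Delta^{-1})$, so the bounds on $\xi$ and $h$ gain a factor $\Omega_g/\Omega$ to leading order. The $g$ component of each term in (\ref{dev}) gains a second such factor from $v$. The $f$ components are $O(\Delta^{-2})$ and affect populations only at order $\Delta^{-3}$. Integrating (\ref{eff}) gives
\[
1-\|y^0\|^2=\Gamma_s\int_0^T|v\cdot y^0|^2dt,\qquad y^0_f=\frac{i\Omega_g\Omega_f}{4\Delta}\,\Theta+O(\Delta^{-2}).
\]
Therefore
\[
\ell\le\frac{\Omega_g^2}{4\Delta^2}(\Gamma T+4N)+O(\Delta^{-3}),\qquad p=\frac{\Omega_g^2\Omega_f^2}{16\Delta^2}\,\E\Theta^2+O(\Delta^{-3}).
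\]
The correlation function of $\sigma$ is $e^{-\gamma|t|/2}$, so $\E\Theta^2\ge(4T/\gamma)(1-2/u)$. With unlimited rounds the error is $\ell/(p+\ell)\le\ell/p$, and for $u>2$
\[
\limsup_{\Delta\to\infty}\frac{\ell}{p}\le\frac{\Gamma\gamma}{A_2^2}\,\frac{1+4N\gamma/(\Gamma u)}{1-2/u}.
\]
For $u=\sqrt{\Gamma/\gamma}$ the last factor tends to 1.

(c) Let $p$, $q$ and $\ell$ refer to the segment before the first check, so that $1-\eta\ge\ell+(1-s)q$. Apply the proof of Theorem~\ref{coh} to this segment. We have $(\Gamma-\gamma)\int w_e\,dt\le\ell$, since $w_e\le\rho_{ee}$. From (\ref{D}) we have $2\gamma\int c\,dt\le1-p^2\le2(\ell+q)$. The Cauchy--Schwarz inequality and (\ref{I}) give $\sqrt{\ell(\ell+q)}\ge SI(p)$. Hence
\[
1-\eta\ge s\ell+(1-s)(\ell+q)\ge2\sqrt{s(1-s)}\,SI(p).
\]
If the error tends to zero, then $p\to1$ and $I(p)\to2/3$. Also $S/x\to1$.\hfill$\Box$

\medskip
Part (a) shows that the order $x^2$ is optimal. Part (b) shows that, given enough lossless rounds, the strength of the upward transition drops out altogether, however poor its Franck--Condon overlap. Part (c) shows that, for two-photon transfer with $s$ near 1, the factor $\sqrt{1-s}$ in (\ref{lossy}) cannot be avoided.

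The model leaves out several effects that an experiment would have to control.
\begin{itemize}
\item \emph{Slow noise.} Drifts such as magnetic-field noise matter in Ref.~\cite{Maddox}. They cannot raise the ceiling (\ref{ceil}), which holds for each realization, but we prove the gain only for phase diffusion.
\item \emph{Waiting.} Finished molecules must survive the checks. With the 8~s lifetime of Ref.~\cite{Naegerl}, every 10~ms of waiting costs about 0.1\%, and the imaging in Ref.~\cite{Picard} cost 5.6\%. Level $\ket3$ lives only about 20~ms in the lattice \cite{Naegerl}, so the atoms should be set aside at each check and imaged once per round.
\item \emph{Recycling.} We know of no demonstration of the full recycling loop. A Cs pair would have to be separated before it is imaged.
\item \emph{Other levels.} The detunings for Table~\ref{tab} range from about 0.2 to 11~GHz. Towards the upper end, neighbouring excited levels must be included.
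\end{itemize}

\section{Conclusion}
Within the standard model of ground-state transfer, we have proved that the error of every coherent pulse sequence is at least of order $\sqrt{\Gamma\gamma}/A$. Far-detuned pulses combined with detection and lossless reuse of the atoms lower it to the optimal order $\Gamma\gamma/A^2$, with the same lasers and the same single target level.

Two applications need no recycling. First, the unflagged sites of one round can be rearranged as in Refs.~\cite{Ruttley,Picard}. With ideal checks and moves, this gives a filling of $1-O(x^2)$. Second, molecules can be read out with global pulses alone, by repeating the cycle: step 1, check, step 2, step 1, check. By Lemma~\ref{pulse}, each cycle flags a molecule in $\ket3$ or $\ket5$ with probability at least $Q$ and loses it with probability at most $2L_1+L_2$. After $K$ cycles the molecule has been missed with probability at most $(2L_1+L_2)/Q+(1-Q)^K$, again of order $x^2$. This would be a natural first test. For polar molecules such as RbCs, non-destructive detection by a Rydberg atom \cite{Rydberg} could eventually replace the check and make dissociation unnecessary.

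\section*{References}
\begin{thebibliography}{99}
\bibitem{Danzl08} Danzl J G \emph{et al} 2008 \emph{Science} {\bf 321} 1062
\bibitem{Ni08} Ni K-K \emph{et al} 2008 \emph{Science} {\bf 322} 231
\bibitem{Bigagli} Bigagli N \emph{et al} 2024 \emph{Nature} {\bf 631} 289
\bibitem{Gregory} Gregory P D, Mortlock J M, Ruttley D K and Cornish S L 2026 arXiv:2607.25519
\bibitem{Bergmann} Bergmann K, Theuer H and Shore B W 1998 \emph{Rev. Mod. Phys.} {\bf 70} 1003
\bibitem{Naegerl} N\"agerl H-C, Mark M J, Haller E, Gustavsson M, Hart R and Danzl J G 2010 arXiv:1011.0179
\bibitem{Danzl10} Danzl J G \emph{et al} 2010 \emph{Nature Phys.} {\bf 6} 265 (arXiv:0909.4700)
\bibitem{Maddox} Maddox B P \emph{et al} 2024 arXiv:2407.09119
\bibitem{Kuznetsova} Kuznetsova E, Pellegrini P, C\^ot\'e R, Lukin M D and Yelin S F 2008 arXiv:0806.0821
\bibitem{Yuan} Yuan H, Koch C, Salamon P and Tannor D 2010 arXiv:1004.4050
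\bibitem{Stefanatos} Stefanatos D and Paspalakis E 2021 arXiv:2112.13620
\bibitem{Zhang} Zhang J 2023 arXiv:2310.14499
\bibitem{Dimitrov} Dimitrov J K and Vitanov N V 2026 arXiv:2607.15915
\bibitem{Luo} Luo S, Fang Y, Wang Y and Chesi S 2024 arXiv:2402.12807
\bibitem{Wang} Wang Y-D, Yan X-B and Chesi S 2016 arXiv:1603.01701
\bibitem{Cairncross} Cairncross W B \emph{et al} 2021 \emph{Phys. Rev. Lett.} {\bf 126} 123402
\bibitem{Ruttley} Ruttley D K, Guttridge A, Hepworth T R and Cornish S L 2024 \emph{PRX Quantum} {\bf 5} 020333
\bibitem{Picard} Picard L R B, Patenotte G E, Park A J, Gebretsadkan S F and Ni K-K 2024 \emph{PRX Quantum} {\bf 5} 020344
\bibitem{Wu} Wu Y, Kolkowitz S, Puri S and Thompson J D 2022 arXiv:2201.03540
\bibitem{Shaw} Shaw A L \emph{et al} 2023 arXiv:2311.15580
\bibitem{Kastoryano} Kastoryano M J, Reiter F and S{\o}rensen A S 2011 \emph{Phys. Rev. Lett.} {\bf 106} 090502
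\bibitem{Borregaard} Borregaard J, K\'om\'ar P, Kessler E M, S{\o}rensen A S and Lukin M D 2015 \emph{Phys. Rev. Lett.} {\bf 114} 110502
\bibitem{Khaneja} Khaneja N, Luy B and Glaser S J 2003 \emph{Proc. Natl Acad. Sci. USA} {\bf 100} 13162
\bibitem{Uzdin} Uzdin R, Lutz E and Kosloff R 2014 arXiv:1408.1227
\bibitem{Anderson} Anderson P W 1954 \emph{J. Phys. Soc. Japan} {\bf 9} 316
\bibitem{Rydberg} Ruttley D K \emph{et al} 2026 arXiv:2607.15976
\end{thebibliography}
\end{document}
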